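\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}_n}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}_n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\title{Optimal Estimation for General Gaussian Processes\\ under Unbounded Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study joint estimation of the mean and the spectral parameters of a stationary Gaussian process whose spectral density behaves like $|\omega|^{-\alpha}$, $\alpha<1$, near zero. Takabatake, Yu and Zhang (2025) proved that the exact maximum likelihood estimator (MLE) is asymptotically normal, and stated that it attains the local asymptotic minimax bound for every loss of growth $e^{o(|z|^2)}$. We prove asymptotic normality under weaker conditions, strengthen it to convergence of risks, and determine how fast the loss may grow. Let $\Delta$ be the distance from the true exponent to the largest exponent in the model. The bound is attained for losses of growth $\exp(|z|^\gamma)$ when $\gamma<2/\max(1,\Delta)$, and the risk diverges when $\gamma>2/\max(1,\Delta)$. The statement for all losses is therefore false, already for fractional Gaussian noise. We then settle the question for arbitrary estimators. A single estimator attains the bound for all losses and at all parameters if and only if the range of $\alpha$ has length at most one. Whatever the range, an explicit estimator attains it for any loss chosen in advance.
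\end{abstract}

\section{Introduction}

Fractional Gaussian models are used for persistent series such as output and interest rates, and for rough series such as log-volatility. The type of memory is rarely known in advance. One therefore fits a model that allows long memory, short memory and anti-persistence together, with an unknown mean $\mu$. This paper asks in what sense estimation in such a model can be optimal.

For the spectral parameters, Dahlhaus (1989) proved asymptotic normality of the Gaussian MLE under long memory. Lieberman, Rosemarin and Rousseau (2012) extended it to all exponents $\alpha<1$. Both papers plug in a preliminary estimator of $\mu$. Local asymptotic normality (LAN) was proved for centered series by Cohen et al.\ (2013) and for centered arrays by Chong and Mies (2025). For the mean, Adenstedt (1974) found the asymptotic variance of the best linear unbiased estimator (BLUE), gave efficient weights that depend only on $\alpha$, and examined the effect of using a wrong $\alpha$. See also Samarov and Taqqu (1988), Dahlhaus (1995) for weights with estimated long memory, and the survey of Ginovyan (2026).

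The closest work is Takabatake, Yu and Zhang (2025), henceforth TYZ. They maximize the likelihood over all parameters and prove joint asymptotic normality and LAN (their Theorems 2.1--2.3). From these they conclude that the exact MLE attains the H\'ajek--Le Cam bound for every symmetric quasi-convex loss of growth $e^{o(|z|^2)}$ (their Corollary 2.5). For an unbounded loss, even the quadratic one, this step needs uniform integrability, which convergence in law does not supply. Polynomial moment bounds are known for least squares estimators of long-memory parameters (Chan, Huang and Ing, 2013). They do not cover the exact MLE of the mean or exponential losses.

We make three contributions. First, we obtain the joint limit theorem of TYZ with one derivative in the parameter instead of three, no regularity in the frequency, and no exact power law at the origin. We add a Gaussian tail bound for the spectral parameters and convergence of all moments. Second, we find the exact growth exponent of the loss up to which the MLE is minimax optimal. This proves the corollary of TYZ below that exponent and disproves it above. Third, we show that the failure is not peculiar to the MLE: under the hypotheses of TYZ, we give a necessary and sufficient condition for any estimator to have the property that their corollary asserts.

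Section 2 states the results, Section 3 applies them to standard models, and Section 4 concludes. Appendix A proves the theorems, using lemmas collected in Appendix B.

\section{Exact MLE and Asymptotic Risk}

\subsection{Notation and Exact MLE}

Let $\Theta_\xi\subset\R^{p-1}$ be compact and convex with nonempty interior. Write $\theta=(\xi,\sigma)\in\Theta_\xi\times(0,\infty)$, $\vartheta=(\theta,\mu)$ with $\mu\in\R$, and $s_\theta=\sigma^2s_\xi$. Under $\P_\vartheta$ we observe $\X\sim\mathcal N(\mu\one,\Sigma_n(s_\theta))$, where $\Sigma_n(f)_{jk}=\int e^{i(j-k)\omega}f(\omega)\,d\omega$. Integrals without limits are over $[-\pi,\pi]$. The log-likelihood is $\ell_n(\vartheta)$. The variance and weights of the BLUE are
\[
v_n(f)=(\one^\top\Sigma_n(f)^{-1}\one)^{-1},\qquad w_n(f)=v_n(f)\Sigma_n(f)^{-1}\one .
\]
Put $v_n(\theta)=v_n(s_\theta)$, $\mu_n(\xi)=w_n(s_\xi)^\top\X$ and
\[
\bar\sigma_n^2(\xi)=n^{-1}(\X-\mu_n(\xi)\one)^\top\Sigma_n(s_\xi)^{-1}(\X-\mu_n(\xi)\one).
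\]
The exact MLE $\widehat\vartheta_n=(\widehat\theta_n,\widehat\mu_n)$ is given by
\begin{equation}\label{mle}
\widehat\xi_n\in\operatorname*{arg\,min}_{\xi\in\Theta_\xi}\{n\log\bar\sigma_n^2(\xi)+\log\det\Sigma_n(s_\xi)\},\qquad
\widehat\sigma_n=\bar\sigma_n(\widehat\xi_n),\qquad \widehat\mu_n=\mu_n(\widehat\xi_n).
\end{equation}
The criterion depends on the data only through the differences $X_{j+1}-X_j$. We take $\widehat\xi_n$ to be a measurable function of them.

\subsection{Asymptotic Normality and Convergence of Risks}

\begin{assumption}\label{A1}
\begin{enumerate}
\item[(1)] Each $s_\xi$ is even and measurable, and $\xi\mapsto s_\xi(\omega)$ is continuously differentiable on $\Theta_\xi$ for every $\omega\ne0$.
\item[(2)] If $\theta\neq\theta'$, then $s_\theta\ne s_{\theta'}$ on a set of positive measure.
\item[(3)] There is a continuous $\alpha:\Theta_\xi\to(-\infty,1)$ such that, for every $\iota>0$ and some $c_\iota$, for all $\xi$ and $\omega\neq0$,
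\[
c_\iota^{-1}|\omega|^{-\alpha(\xi)+\iota}\le s_\xi(\omega)\le c_\iota|\omega|^{-\alpha(\xi)-\iota},\qquad|\nabla_\xi\log s_\xi(\omega)|\le c_\iota|\omega|^{-\iota}.
\]
\item[(4)] The matrix $\mathcal F(\theta)=\frac1{4\pi}\int\nabla_\theta\log s_\theta\,(\nabla_\theta\log s_\theta)^\top$ is invertible at interior points.
\end{enumerate}
\end{assumption}

Write $\alpha_-=\min\alpha$ and $\alpha_+=\max\alpha$. For an interior point $\vartheta_0$ define
\[
\Delta=\alpha_+-\alpha(\xi_0),\qquad \Phi_n=\diag(n^{-1/2}I_p,\,v_n(\theta_0)^{1/2}),\qquad\mathcal I=\diag(\mathcal F(\theta_0),1),
\]
and let $\mathcal G\sim\mathcal N(0,\mathcal I^{-1})$. Let $\mathcal L$ be the class of symmetric quasi-convex Borel functions $L:\R^{p+1}\to[0,\infty)$ with $e^{-\delta|z|^2}L(z)\to0$ as $|z|\to\infty$, for every $\delta>0$. We say that $L$ has \emph{growth $\gamma$} if $L(z)\le C\exp(|z|^\gamma)$.

An estimator $T_n$ \emph{attains the bound} for $L$ at $\vartheta_0$ if, for every $K>0$,
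\begin{equation}\label{attain}
\limsup_{n\to\infty}\ \sup_{|\Phi_n^{-1}(\vartheta-\vartheta_0)|\le K}\E_\vartheta L\bigl(\Phi_n^{-1}(T_n-\vartheta)\bigr)\le\E L(\mathcal G).
\end{equation}
Under LAN, no estimator can improve on the right side as $K\to\infty$ (H\'ajek, 1972; Ibragimov and Has'minskii, 1981, Section II.12).

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold and let $\vartheta_0$ be an interior point.
\begin{enumerate}
\item[(a)] Put $\zeta_n=\Phi_n\nabla\ell_n(\vartheta_0)$. Under $\P_{\vartheta_0}$ we have $\zeta_n\Rightarrow\mathcal N(0,\mathcal I)$ and, for each $u$,
\[
\ell_n(\vartheta_0+\Phi_nu)-\ell_n(\vartheta_0)=u^\top\zeta_n-\tfrac12u^\top\mathcal Iu+o_P(1),\qquad
\Phi_n^{-1}(\widehat\vartheta_n-\vartheta_0)=\mathcal I^{-1}\zeta_n+o_P(1).
\]
\item[(b)] For all large $n$, all $t>0$ and every $\epsilon>0$,
\[
\P_{\vartheta_0}(\sqrt n|\widehat\theta_n-\theta_0|>t)\le Ce^{-ct^2},\qquad
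1\le\frac{\E_{\vartheta_0}(\widehat\mu_n-\mu_0)^2}{v_n(\theta_0)}\le1+C_\epsilon n^{-1+\epsilon}.
\]
\item[(c)] The exact MLE attains the bound at $\vartheta_0$ for every $L\in\mathcal L$ of growth $\gamma<2/(1+\Delta)$. In particular, it does so for all polynomial losses.
\end{enumerate}
\end{theorem}

\subsection{The Growth Threshold for the Exact MLE}

The sharp exponent needs one derivative in the frequency.

\begin{assumption}\label{A2}
Each $s_\xi$ is continuously differentiable on $(0,\pi]$, and $|\partial_\omega\log s_\xi(\omega)|\le c_\iota|\omega|^{-1-\iota}$ for all $\xi$ and every $\iota>0$.
\end{assumption}

We say that the model has \emph{exact bounds} if this inequality and the two-sided bound on $s_\xi$ in Assumption \ref{A1}(3) also hold with $\iota=0$.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold, let $\vartheta_0$ be an interior point, and put
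\[
\gamma^*=\frac{2}{\max(1,\Delta)} .
\]
\begin{enumerate}
\item[(a)] The exact MLE attains the bound at $\vartheta_0$ for every $L\in\mathcal L$ of growth $\gamma<\gamma^*$.
\item[(b)] If $\gamma>\gamma^*$, then $\E_{\vartheta_0}\exp\{|(\widehat\mu_n-\mu_0)/v_n(\theta_0)^{1/2}|^\gamma\}\to\infty$.
\item[(c)] Suppose the model has exact bounds and $\Delta\ne1$. Then the exact MLE attains the bound for every $L\in\mathcal L$ with $\log(1+L(z))=o(|z|^{\gamma^*})$. For $\Delta<1$ this is all of $\mathcal L$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\Delta>1$, the loss $\exp(|z_{p+1}|^\gamma)$ with $\gamma^*<\gamma<2$ lies in $\mathcal L$. Part (b) then contradicts Corollary 2.5 of TYZ. The mechanism is as follows. With probability at least $e^{-Cn}$, the sample looks as if its exponent were close to $\alpha_+$ and its first observation is of order $\sqrt n$. The fitted BLUE gives that observation a weight of about $n^{\alpha_+/2-1}$. The resulting error is about $n^{\Delta/2}$ standard deviations.
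\end{remark}

\subsection{Optimality among All Estimators}

We now ask whether another estimator can do what the exact MLE cannot.

\begin{assumption}\label{A3}
For each $\xi$ there is $c(\xi)>0$ such that $s_\xi(\omega)\sim c(\xi)|\omega|^{-\alpha(\xi)}$ as $\omega\to0$.
\end{assumption}

Let $q_a(\omega)=|1-e^{i\omega}|^{-a}$, and let $\check\mu_n(a)=w_n(q_a)^\top\X$ be Adenstedt's estimator. Following Lieberman et al.\ (2012), take $\mu_-=\check\mu_n(\alpha_-)$ as a conservative estimator of the mean, and set
\[
S_n^2=v_n(q_{\alpha_-})\,(\X-\mu_-\one)^\top\Sigma_n(q_{\alpha_-})^{-1}(\X-\mu_-\one).
\]
For a sequence $b_n\ge1$, define $\widetilde\vartheta_n=(\widehat\theta_n,\widetilde\mu_n)$ by
\[
\widetilde\mu_n=\text{the point of }[\mu_--b_nS_n,\ \mu_-+b_nS_n]\text{ nearest to }\check\mu_n(\alpha(\widehat\xi_n)).
\]

\begin{theorem}\label{T3}
Let Assumptions \ref{A1} and \ref{A3} hold. There is an estimator that attains the bound for every $L\in\mathcal L$ at every interior point if and only if $\alpha_+-\alpha_-\le1$. More precisely:
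\begin{enumerate}
\item[(a)] If $\alpha_+-\alpha_-\le1$, then $\widetilde\vartheta_n$ with $b_n=1$ is such an estimator.
\item[(b)] Let $\vartheta_0,\vartheta_1$ be interior points with the same mean and $\alpha(\xi_1)-\alpha(\xi_0)>1$. Suppose an estimator attains the bound at $\vartheta_1$ for the loss $z_{p+1}^2$. Then, for some $L\in\mathcal L$, its risk at $\vartheta_0$ tends to infinity.
\item[(c)] Whatever $\alpha_+-\alpha_-$ is, for each $L\in\mathcal L$ there is a sequence $b_n$ such that $\widetilde\vartheta_n$ attains the bound for $L$ at every interior point. The choice $b_n=\log n$ serves all losses of growth $\gamma<2$.
\end{enumerate}
\end{theorem}

\begin{remark}
TYZ work on an open domain with compact closure. We impose the conditions on the closure, so that the MLE exists. With this convention, their Assumptions 1 and 2 imply our Assumptions \ref{A1} and \ref{A2}, and their Assumption 3 implies ours. The convention plays no part in Theorem \ref{T2}(b), whose proof uses only samples for which $\widehat\xi_n$ is interior. Under Assumption \ref{A3}, $n^{1-\alpha(\xi)}v_n(\theta)$ has a positive finite limit (Adenstedt, 1974). Our normalization then differs from theirs only by a constant factor in the limit.
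\end{remark}

\section{Examples}

\subsection{ARFIMA$(0,d,0)$}
Here $s_\xi=q_{2d}/(2\pi)$ with $d\in[d_-,d_+]$ and $d_+<1/2$. Assumptions \ref{A1}--\ref{A3} hold with exact bounds and $\alpha=2d$. Hence
\[
\gamma^*=\min\{2,\ 1/(d_+-d_0)\}.
\]
If $d_+-d_-\le1/2$, the exact MLE attains the bound for all of $\mathcal L$ at every interior point. If $d_+-d_->1/2$, no estimator does.

\subsection{Fractional Gaussian Noise}
Here $s_\xi(\omega)=C_H(2-2\cos\omega)\sum_k|\omega+2\pi k|^{-1-2H}$, with $C_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$ and $H\in[H_-,H_+]\subset(0,1)$. Separating the term $k=0$ shows that Assumptions \ref{A1}--\ref{A3} hold with exact bounds and $\alpha=2H-1$. The conclusions above hold with $H$ in place of $d$. For instance, let $H\in[0.05,0.95]$ and $H_0=0.1$. Then $\gamma^*=20/17$, so the exact MLE is optimal for the loss $e^{|z|}$, while its risk for $\exp(|z|^{1.2})$ diverges.

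\subsection{Fractional Ornstein--Uhlenbeck Process}
At unit sampling interval,
\[
s_\xi(\omega)=C_H\sum_k\frac{|\omega+2\pi k|^{1-2H}}{\kappa^2+(\omega+2\pi k)^2},
\]
with $(H,\kappa)$ in a compact rectangle of $(0,1)\times(0,\infty)$. The term $k=0$ is of order $|\omega|^{1-2H}$, and the rest is smooth and positive. So the bounds are exact with $\alpha=\max(0,2H-1)$, and $\Delta<1$ always. Under conditions (2) and (4) of Assumption \ref{A1}, which TYZ also impose, Theorem \ref{T2}(c) confirms their corollary for this model.

\subsection{A Power Law with a Logarithmic Factor}
Let $s_\xi(\omega)=|\omega|^{-2d}\{\log(e\pi/|\omega|)\}^{b}$, with $(d,b)$ in a compact rectangle on which $d<1/2$. Assumption \ref{A3} fails when $b\neq0$, so the joint limit theorem of TYZ does not apply. Theorems \ref{T1} and \ref{T2} do.

\section{Conclusion}

The exact MLE is minimax optimal for all polynomial losses under weak conditions. For faster growth, its optimality depends on a global feature of the model, the largest memory exponent allowed. When the exponents range over an interval longer than one, no estimator is optimal for all losses at once, although each single loss can be handled. The negative results come from exponentially rare events, so they do not conflict with the simulations in TYZ.

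Three questions about the MLE itself are left open. We do not decide the losses $\exp(\lambda|z|^{\gamma^*})$ on the threshold. We do not decide whether the MLE covers all of $\mathcal L$ when $\Delta=1$. We also do not know whether $2/(1+\Delta)$ is sharp without Assumption \ref{A2}.

\appendix
\section{Proof of Theorems}

Appendix B is independent of this appendix and may be read first. Throughout, $n$ is large, and the constants $c,C>0$ do not depend on $n$ or $t$. The number $\epsilon>0$ is arbitrarily small and may change from line to line; the constants may depend on it. We write $\Z$ for a standard Gaussian vector, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

\subsection{Preliminaries}

Fix an interior $\vartheta_0$ and put $\alpha_0=\alpha(\xi_0)$ and $v=v_n(\theta_0)$. Unless stated otherwise, the data have parameter $\theta_n=\theta_0+O(n^{-1/2})$ and mean zero. The second restriction is harmless because our estimators are translation equivariant.

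To prove \eqref{attain}, it suffices to show, for every such sequence, that the normalized error converges in law to $\mathcal G$ and that its loss is bounded in $L^2$. Indeed, $L\in\mathcal L$ is locally bounded. It is also continuous outside the boundaries of the convex sets $\{L\le r\}$, $r$ rational, and these boundaries are null sets.

Put $\tau=(\xi,\log\sigma)$; we index by $\tau$ when convenient. By \eqref{B3}, $\pm\Sigma_n(\partial_js_\xi)\preceq Cn^\epsilon\Sigma_n(s_\xi)$. Integrating along segments gives
\begin{equation}\label{order}
\Sigma_n(s_{\tau'})\preceq\exp(Cn^\epsilon|\tau'-\tau|)\,\Sigma_n(s_\tau),\qquad|\log v_n(\tau')-\log v_n(\tau)|\le Cn^\epsilon|\tau'-\tau|.
\end{equation}
In particular, the covariance matrices at $\theta_n$ and $\theta_0$ agree up to factors $1+o(1)$.

The vector $\Y=(X_{j+1}-X_j)_{j<n}$ is a centered stationary sample with spectral density $f_\tau=|1-e^{i\omega}|^2s_\tau$. Let $\ell_n^Y$ be its log-likelihood. Under $\P_\vartheta$ the BLUE $\mu_n(\xi)$ is independent of $\Y$, and the map $\X\mapsto(\Y,\mu_n(\xi))$ has unit Jacobian. This gives the factorization (cf.\ Harville, 1974)
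\begin{equation}\label{factor}
\ell_n(\vartheta)=\ell_n^Y(\tau)-\tfrac12\log(2\pi v_n(\tau))-\frac{(\mu_n(\xi)-\mu)^2}{2v_n(\tau)} .
\end{equation}
So $\widehat\tau_n$ maximizes $\ell_n^Y-\frac12\log v_n$.

We use two standard inequalities. Let $G$ be a continuous centered Gaussian field on a subset of $\R^{k}$ of diameter at most $r$. Suppose $\|G(x)\|_2\le\rho$ and $\|G(x)-G(y)\|_2\le B|x-y|^\eta$. The Dudley and Borell inequalities (Adler and Taylor, 2007, Theorems 1.3.3 and 2.1.1) give
\begin{equation}\label{gauss}
\P\Bigl(\sup|G|>C_{k,\eta}\,\rho\sqrt{\log(2+Br^\eta/\rho)}+t\rho\Bigr)\le2e^{-t^2/2}.
\end{equation}
For probability measures $P,Q$ and an event $E$, the data processing inequality gives
\begin{equation}\label{entropy}
Q(E)\log(1/P(E))\le\KL(Q\|P)+\log2 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Steps 1--3 follow the likelihood-field method of Ibragimov and Has'minskii (1981), applied to $\Y$. On $U_n=\sqrt n(\Theta_\xi\times\R-\tau_n)$ define
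\[
\Lambda_n(u)=\exp\{\ell_n^Y(\tau_n+u/\sqrt n)-\ell_n^Y(\tau_n)\},\qquad\psi_n(u)=n\bigl(\sqrt{1+|u|^2/n}-1\bigr).
\]
Note that $\psi_n(u)\asymp\min(|u|^2,\sqrt n|u|)$ and $|\nabla\psi_n(u)|\le|u|$.

\medskip\noindent\textbf{Step 1: Hellinger separation.} We claim that, for some $c_0>0$,
\begin{equation}\label{hell}
\E\Lambda_n(u)^{1/2}\le e^{-c_0\psi_n(u)}\qquad(u\in U_n).
\end{equation}
Put $\tau'=\tau_n+u/\sqrt n$, $\bar f=(f_{\tau'}+f_{\tau_n})/2$ and $g=\tanh(\frac12\log(f_{\tau'}/f_{\tau_n}))$. The two densities are then $\bar f(1\pm g)$. Write $\Sigma=\Sigma_{n-1}$ and $T=T_{n-1}^{\bar f}(g)$, in the notation of Lemma \ref{L2}. Then
\begin{align*}
-\log\E\Lambda_n(u)^{1/2}&=\tfrac12\log\det\Sigma(\bar f)-\tfrac14\log\det\Sigma(f_{\tau'})-\tfrac14\log\det\Sigma(f_{\tau_n})\\
&=-\tfrac14\log\det(I-T^2)\ \ge\ \tfrac14\|T\|_F^2 .
\end{align*}
The determinant of $\Sigma(\bar f)$ is at least $2^{-n}$ times each of the other two. By \eqref{logdet}, the first line is therefore at least $\frac{n-1}2|\log(\sigma'/\sigma_n)|-Cn$. This proves \eqref{hell} for $|\tau'-\tau_n|>M$, with $M$ a large constant.

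For $|\tau'-\tau_n|\le M$ it suffices to show that $\|T\|_F^2\ge cn|\tau'-\tau_n|^2$. Suppose this fails. Then there is a subsequence, with points $\tau_n'\neq\tau_n$, along which $\|T\|_F^2/(n|\tau_n'-\tau_n|^2)\to0$. We may assume that $\tau_n'\to\tau^*$ and $(\tau_n'-\tau_n)/|\tau_n'-\tau_n|\to e$. The densities $\bar f$ form an admissible family and converge pointwise. The functions $g/|\tau_n'-\tau_n|$ are bounded by $C|\omega|^{-\epsilon}$. They converge pointwise to
\[
\frac{\tanh(\frac12\log(f_{\tau^*}/f_{\tau_0}))}{|\tau^*-\tau_0|}\quad\text{if }\tau^*\ne\tau_0,\qquad\tfrac12e^\top\nabla\log f_{\tau_0}\quad\text{if }\tau^*=\tau_0 .
\]
Neither limit vanishes almost everywhere, by Assumption \ref{A1}(2) and (4). This contradicts Lemma \ref{L2}.

\medskip\noindent\textbf{Step 2: the tail of $\widehat\theta_n$.} Let $S(u)=\nabla\log\Lambda_n(u)$. Under the parameter $\tau_n+u/\sqrt n$, each coordinate of $S(u)$ has the form $(\Z^\top T\Z-\tr T)/(2\sqrt n)$. Here $\|T\|_F^2\le Cn$ by \eqref{B4}, uniformly in $u$, since $T$ does not depend on $\sigma$. So $\E[\Lambda_n(u)|S(u)|^k]\le C_k$ for every $k$. With $m=p+1$, H\"older's inequality gives
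\begin{equation}\label{holder}
\E[\Lambda_n^{1/2}|S|^m]\le(\E\Lambda_n^{1/2})^{1/2}(\E[\Lambda_n|S|^{4m}])^{1/4}\le Ce^{-c_0\psi_n/2}.
\end{equation}
The convex sets $U_n$ satisfy the cone condition with one fixed cone. Hence $\sup|F|^m\le C\int_{U_n}(|F|^m+|\nabla F|^m)$, with $C$ independent of $n$ (Adams and Fournier, 2003, Theorem 4.12). Taking $F^m=e^{c_0\psi_n/4}\Lambda_n^{1/2}$ yields
\[
\E\sup_{U_n}e^{c_0\psi_n/4}\Lambda_n^{1/2}\le C\int_{\R^p}(1+|u|)^me^{-c_0\psi_n(u)/4}\,du\le C.
\]
At $\widehat u=\sqrt n(\widehat\tau_n-\tau_n)$, \eqref{order} and \eqref{factor} give
\[
\log\Lambda_n(\widehat u)\ge-Cn^{-1/4}|\widehat u|\ge-c_0\psi_n(\widehat u)/4-C .
\]
Therefore $\E e^{c_0\psi_n(\widehat u)/8}\le C$. For any fixed $M$ and $t\le M\sqrt n$, this implies
\begin{equation}\label{thetatail}
\P(\sqrt n|\widehat\theta_n-\theta_n|>t)\le Ce^{-ct^2}.
\end{equation}
If $M$ is large and $t>M\sqrt n$, the event in \eqref{thetatail} forces $\sqrt n\,\widehat\sigma_n\ge t/2$. But \eqref{mle} and \eqref{logdet} give $n\widehat\sigma_n^2\le Cn\bar\sigma_n^2(\xi_n)\le C|\Z|^2$ with $\Z\in\R^n$. The chi-square tail bound thus extends \eqref{thetatail} to all $t$.

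\medskip\noindent\textbf{Step 3: the expansion for $\Y$.} In this step $\mathcal F$ is written in the coordinates $\tau$. Fix $u$ and put
\[
g_n=\sqrt n\,(f_{\tau_n+u/\sqrt n}/f_{\tau_n}-1),\qquad B=n^{-1/2}T_{n-1}^{f_{\tau_n}}(g_n).
\]
Then $g_n\to u^\top\nabla\log f_{\tau_0}$ pointwise. By Assumption \ref{A1}(3) and continuity of $\alpha$, $|g_n|\le C|\omega|^{-\epsilon}$ for large $n$. Lemma \ref{L2} gives $\|B\|_F^2\to2u^\top\mathcal Fu$. It also shows that replacing $g_n$ by $u^\top\nabla\log f_{\tau_n}$ changes $B$ by $o(1)$ in Frobenius norm. By \eqref{order}, $\|B\|\to0$. Hence
\begin{align*}
\log\Lambda_n(u)&=-\tfrac12\log\det(I+B)+\tfrac12\Z^\top\{I-(I+B)^{-1}\}\Z\\
&=\tfrac12(\Z^\top B\Z-\tr B)-\tfrac14\|B\|_F^2+o_P(1)=u^\top S(0)-\tfrac12u^\top\mathcal Fu+o_P(1).
\end{align*}
Diagonalizing $B$ and applying Lyapunov's theorem gives $S(0)\Rightarrow\mathcal N(0,\mathcal F)$.

By \eqref{holder} and Morrey's inequality, $\Lambda_n^{1/(2m)}$ is stochastically equicontinuous on balls. So the expansion is uniform on balls. On balls the term $\frac12\log v_n$ varies by $o(1)$, and $\widehat u=O_P(1)$ by Step 2. Therefore $\widehat u=\mathcal F^{-1}S(0)+o_P(1)$. These conclusions pass to the coordinates $\theta$ by the delta method.

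\medskip\noindent\textbf{Step 4: the mean.} Put
\[
G(\xi)=\mu_n(\xi)/\sqrt v,\qquad N=G(\xi_n),\qquad R(\xi)=G(\xi)-N .
\]
Then $N$ is centered Gaussian with variance $1+o(1)$. It is independent of $\Y$, and hence of $(\widehat\theta_n,R)$; compare Kackar and Harville (1984).

With $w=w_n(s_\xi)$ and $\Sigma=\Sigma_n(s_\xi)$, differentiation gives $\partial_jw=-(I-w\one^\top)\Sigma^{-1}(\partial_j\Sigma)w$. Since $w\one^\top$ is an orthogonal projection for the inner product defined by $\Sigma$,
\begin{equation}\label{dw}
(\partial_jw)^\top\Sigma\,\partial_jw\le Cn^\epsilon v_n(s_\xi).
\end{equation}
By \eqref{order}, $\|\nabla G(\xi)\|_2\le Cn^\epsilon$ for $|\xi-\xi_n|\le n^{-1/4}$. Apply \eqref{gauss} to $R$ on the ball of radius $t/\sqrt n$ about $\xi_n$, and use \eqref{thetatail}. This gives
\begin{equation}\label{local}
\P\bigl(|R(\widehat\xi_n)|>Cn^{\epsilon-1/2}t^2\bigr)\le Ce^{-ct^2}\qquad(1\le t\le n^{1/4}).
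\end{equation}
So $\widehat\mu_n/\sqrt v=N+o_P(1)$. With Step 3, the normalized error of $\widehat\vartheta_n$ converges in law to $\mathcal G$.

Now take $\theta_n=\theta_0$ and evaluate \eqref{factor} at $\vartheta_0+\Phi_nu$. The last two terms change by $u_{p+1}N-u_{p+1}^2/2+o_P(1)$. Their gradient in $\theta$ at $\vartheta_0$ is $O_P(n^\epsilon)$, by \eqref{order} and \eqref{dw}. Thus $\zeta_n$ equals the normalized score of $\Y$, stacked with $N$, up to $o_P(1)$. This proves (a).

\medskip\noindent\textbf{Step 5: the tail of $\widehat\mu_n$.} For $0<r\le\infty$ define
\[
\rho_n(r)^2=\sup_{|\xi-\xi_0|\le r}w_n(s_\xi)^\top\Sigma_n(s_{\theta_0})w_n(s_\xi)/v\ \ge1 .
\]
By \eqref{dw} and Lemma \ref{L1}, $\|\nabla G\|_2\le n^C$ on all of $\Theta_\xi$. So \eqref{gauss} gives
\begin{equation}\label{global}
\P\Bigl(\sup_{|\xi-\xi_0|\le r}|G(\xi)|>t\Bigr)\le2e^{-ct^2/\rho_n(r)^2}\qquad\text{for }t\ge C\rho_n(r)\sqrt{\log n}.
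\end{equation}
Suppose that $\rho_n(\infty)^2\le Cn^\kappa$, and that $\rho_n(r)^2\le Cn^\delta$ for some $r>0$ and $\delta\in[0,1/4]$. We claim that
\begin{equation}\label{mutail}
\P(|\widehat\mu_n|>t\sqrt v)\le C\exp\bigl(-ct^{\min\{2-4\delta,\ 2/(1+\kappa)\}}\bigr)\qquad(t\ge1).
\end{equation}
For $t\le n^{1/4}$ this follows from \eqref{local}. Let $t>n^{1/4}$. The part of the event on which $|\widehat\xi_n-\xi_0|\le r$ has probability at most $2\exp(-ct^2n^{-\delta})\le2\exp(-ct^{2-4\delta})$, by \eqref{global}. The remaining part has probability at most $Ce^{-cn}$, by \eqref{thetatail}. If $t^2\ge n^{1+\kappa}$, it also has probability at most $2\exp(-ct^2n^{-\kappa})$, by \eqref{global}. Since $\max(n,t^2n^{-\kappa})\ge t^{2/(1+\kappa)}$, the claim follows.

By Lemma \ref{L1},
\[
w_n(s_\xi)^\top\Sigma_n(s_{\theta_0})w_n(s_\xi)\le Cn^{(\alpha_0-\alpha(\xi))_++\epsilon}v_n(s_\xi)\le Cn^{(\alpha(\xi)-\alpha_0)_++\epsilon}\,v .
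\]
We may therefore take $\kappa=\Delta+\epsilon$ and, by continuity of $\alpha$, any $\delta\in(0,1/4]$. Then \eqref{thetatail} and \eqref{mutail} bound in $L^2$ every loss of growth $\gamma<2/(1+\Delta)$. This proves (c).

Finally let $\theta_n=\theta_0$. By independence, $\E\widehat\mu_n^2/v=1+\E R(\widehat\xi_n)^2$. The fourth moment of $R(\widehat\xi_n)$ is bounded, by \eqref{mutail}. So \eqref{local} with $t=\log n$ gives $\E R(\widehat\xi_n)^2\le Cn^{\epsilon-1}$. Together with \eqref{thetatail}, this proves (b). \qed

\subsection{Proof of Theorem \ref{T2}}

\noindent\textbf{Parts (a) and (c).} Lemma \ref{L3} with $b=\alpha_0+\epsilon$ gives
\begin{equation}\label{rho}
\rho_n(\infty)^2\le Cn^{(\Delta-1)_++\epsilon}.
\end{equation}
Since $2/(1+(\Delta-1)_+)=\gamma^*$, part (a) follows from \eqref{thetatail} and \eqref{mutail}.

Under exact bounds, use Lemma \ref{L3} with $b=\alpha_0$ and $\epsilon=0$. For $\Delta\ne1$ it gives $\rho_n(\infty)^2\le Cn^{(\Delta-1)_+}$. It also gives $\rho_n(r)\le C$, once $\alpha(\xi)\le\alpha_0+1/2$ for $|\xi-\xi_0|\le r$. So \eqref{mutail} holds with exponent $\gamma^*$, which proves (c).

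\medskip\noindent\textbf{Part (b).} Take $\theta_n=\theta_0$. If $\gamma>2$, the expectation is infinite, because $\widehat\mu_n/\sqrt v=N+R(\widehat\xi_n)$ with $N$ Gaussian and independent of $R(\widehat\xi_n)$. It remains to treat $\Delta>1$. We show that, for each small $\eta>0$, there is $C$ such that
\begin{equation}\label{lower}
\P_{\vartheta_0}\bigl(|\widehat\mu_n|\ge n^{\Delta/2-\eta}\sqrt v\bigr)\ge e^{-Cn}.
\end{equation}
The expectation is then at least $\exp(n^{\gamma(\Delta/2-\eta)}-Cn)$. This diverges when $\gamma>2/\Delta$ and $\eta$ is small.

Choose a closed ball with center $\xi_1$ and radius $r$, inside the interior of $\Theta_\xi$, on which $\alpha\ge\alpha_+-\eta$. Let $P_1=\mathcal N(0,\Sigma_n(s_{\xi_1}))$. For $M,\delta>0$ put
\[
g=\min(s_{\xi_1},Ms_{\theta_0}),\qquad Q=\mathcal N(\delta\sqrt n\,e_1,\Sigma_n(g)),\qquad e_1=(1,0,\dots,0)^\top .
\]
Recall that
\begin{equation}\label{KL}
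2\KL\bigl(\mathcal N(h,\Sigma')\,\|\,\mathcal N(0,\Sigma)\bigr)=\tr(\Sigma^{-1}\Sigma')-n+\log\det\Sigma-\log\det\Sigma'+h^\top\Sigma^{-1}h .
\end{equation}
Use $g\le s_{\xi_1}$, $g\le Ms_{\theta_0}$ and \eqref{logdet}. We obtain
\[
\limsup_n\frac{\KL(Q\|P_1)}n\le\frac1{4\pi}\int\log\frac{s_{\xi_1}}g+C\delta^2,\qquad\KL(Q\|\P_{\vartheta_0})\le C_{M,\delta}\,n .
\]
The first bound tends to zero as $M\to\infty$ and $\delta\to0$. By \eqref{thetatail} applied at $\xi_1$, $P_1(|\widehat\xi_n-\xi_1|>r)\le Ce^{-cnr^2}$. By \eqref{entropy}, we can therefore fix $M$ and $\delta$ so that $Q(|\widehat\xi_n-\xi_1|>r)\le1/4$ for large $n$.

Under $Q$, write $\X=\delta\sqrt n\,e_1+\X'$. On the event $|\widehat\xi_n-\xi_1|\le r$, Lemmas \ref{L1} and \ref{L3} give
\[
\delta\sqrt n\,|e_1^\top w_n(s_{\widehat\xi_n})|/\sqrt v\ge cn^{(\Delta-\eta)/2-\epsilon}.
\]
Since $\Sigma_n(g)\preceq M\Sigma_n(s_{\theta_0})$, the proof of \eqref{global} applies to $\X'$. With \eqref{rho}, it gives
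\[
\sup_\xi|w_n(s_\xi)^\top\X'|/\sqrt v=O_P(n^{(\Delta-1)/2+\epsilon}),
\]
which is of smaller order. So the event in \eqref{lower} has $Q$-probability at least $1/2$ for large $n$. A second use of \eqref{entropy} proves \eqref{lower}. \qed

\subsection{Proof of Theorem \ref{T3}}

Assumptions \ref{A1} and \ref{A3} give $s_\xi\asymp|\omega|^{-\alpha(\xi)}$ for each fixed $\xi$. Hence Lemma \ref{L1} applies to $s_\xi$ with $\epsilon=0$, and so does Lemma \ref{L4}.

\medskip\noindent\textbf{Parts (a) and (c).} Put $q=q_{\alpha_-}$, $d=\alpha_0-\alpha_-$ and $\widehat a=\alpha(\widehat\xi_n)$. By Lemma \ref{L4} and \eqref{gauss}, the field $\check\mu_n(a)/\sqrt v$ is stochastically equicontinuous on $\{a\in[\alpha_-,\alpha_+]:|a-\alpha_0|\le1/2\}$. Its supremum there has Gaussian tails, uniformly in $n$. Lemma \ref{L4}(i) and the orthogonality property of the BLUE give $\check\mu_n(\alpha_0)/\sqrt v=N+o_P(1)$. With \eqref{thetatail}, we get
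\begin{equation}\label{aden}
\check\mu_n(\widehat a)/\sqrt v=N+o_P(1),\qquad\P(|\check\mu_n(\widehat a)|>t\sqrt v)\le Ce^{-ct^2}+Ce^{-cn}.
\end{equation}

By Pythagoras' theorem,
\[
\mu_-^2+S_n^2=v_n(q)\,\X^\top\Sigma_n(q)^{-1}\X=v\,\Z^\top\mathbf M\Z
\]
for a positive semidefinite matrix $\mathbf M$. Lemma \ref{L1} gives $v_n(q)/v\asymp n^{-d}$ and $\Sigma_n(s_{\theta_n})\preceq Cn^d\Sigma_n(q)$. So $\|\mathbf M\|\le C$. It follows that $\Var\mu_-\le Cv$ and $|\widetilde\mu_n|\le Cb_n\sqrt v\,|\Z|$. Moreover, $\widetilde\mu_n$ lies between $\mu_-$ and $\check\mu_n(\widehat a)$.

Let $W$ be the norm of the normalized error of $\widetilde\vartheta_n$. Use \eqref{aden} for $t\le Mb_n\sqrt n$, with $M$ a large constant, and the chi-square tail bound for larger $t$. With \eqref{thetatail}, this gives
\[
\P(W>t)\le Ce^{-ct^2}\quad(t\le\sqrt n),\qquad\P(W>t)\le Ce^{-ct^2/b_n^2}\quad(t>0).
\]
For $L\in\mathcal L$, the function $\eta_L(x)=\sup_{|z|\ge x}|z|^{-2}\log(1+L(z))$ tends to zero as $x\to\infty$. Treating $W\le\sqrt n$ and $W>\sqrt n$ separately, we see that the loss is bounded in $L^2$ provided
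\begin{equation}\label{bn}
b_n^2\,\eta_L(\sqrt n)\to0 .
\end{equation}
This holds for every $L$ if $b_n=1$. For a given $L$, it holds for some $b_n\to\infty$. For growth $\gamma<2$, it holds with $b_n=\log n$.

It remains to show that $b_nS_n/\sqrt v\to\infty$ in probability. Then $\widetilde\mu_n=\check\mu_n(\widehat a)$ with probability tending to one, and \eqref{aden} gives the limit law.

In case (a) we have $d\le1$. By \eqref{trace} and the lower bound in \eqref{B1},
\[
\tr\mathbf M\ge cn^{-d}\int\K_n^qs_{\theta_0}\ge c\int_1^{\pi n}x^{-d}\,dx\to\infty .
\]
Also $\Var(\Z^\top\mathbf M\Z)\le C\tr\mathbf M$ and $\mu_-^2/v=O_P(1)$. Hence $S_n^2/v\to\infty$ in probability.

In case (c), let $P\in\mathcal P_{n-1}$ be the BLUE polynomial of $q_{\alpha_--2}$. Let $y$ be the coefficient vector of $(1-e^{i\omega})P$. Since $y^\top\one=0$, the Cauchy--Schwarz inequality gives
\[
S_n^2\ge v_n(q)\,(y^\top\X)^2/y^\top\Sigma_n(q)y .
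\]
By Lemma \ref{L1}, $y^\top\Sigma_n(q)y\le Cn^{\alpha_--3}$ and $\Var(y^\top\X)\ge cv_{n-1}(q_{\alpha_0-2})\ge cn^{\alpha_0-3}$. So $S_n^2/v$ is at least $c$ times a $\chi_1^2$ variable. This suffices, because $b_n\to\infty$.

\medskip\noindent\textbf{Part (b).} The argument trades risk at one point against risk at another, in the spirit of Brown and Low (1996). Take the common mean to be zero, and let $T_n$ be the mean component of the estimator. For $i=0,1$ write $P_i=\P_{\vartheta_i}$, $\Sigma_i=\Sigma_n(s_{\theta_i})$, $v_i=v_n(\theta_i)$ and $\alpha_i=\alpha(\xi_i)$. Put $d=\alpha_1-\alpha_0>1$, so that $v_1/v_0\asymp n^d$.

\medskip\noindent\textbf{Step 1: $T_n$ is equivalent to the BLUE under $P_1$.} This is H\'ajek's (1972) necessary condition; we include a short proof. Let $\E_u$ refer to the parameter $(\theta_1,u\sqrt{v_1})$. Then $N_1=\mu_n(\xi_1)/\sqrt{v_1}\sim\mathcal N(u,1)$, and the score for $u$ is $N_1-u$. Put $V=T_n/\sqrt{v_1}-N_1$, $b(u)=\E_uV$ and $e(u)=\E_uV^2$. By hypothesis, uniformly for $|u|\le K$,
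\[
e(u)+2b'(u)=\E_u(T_n/\sqrt{v_1}-u)^2-1\le o(1).
\]
Integrate against the density $\varpi(u)=K^{-1}\cos^2(\pi u/(2K))$ on $[-K,K]$. Integration by parts and $|b|\le\sqrt e$ give
\[
\int_{-K}^Ke\varpi\le o(1)+2\int_{-K}^Kb\varpi'\le o(1)+\frac{2\pi}K\Bigl(\int_{-K}^Ke\varpi\Bigr)^{1/2}.
\]
So $\limsup_n\int_{-K}^Ke\varpi\le4\pi^2/K^2$. For $K\ge2$ we have $\varpi\ge1/(2K)$ on $[-1,1]$, whence $\limsup_n\int_{-1}^1e\le8\pi^2/K$. As $K$ is arbitrary, $e(u_n)\to0$ for some $u_n\in[-1,1]$. Gaussian shifts with bounded Mahalanobis norm are mutually contiguous, so $V\to0$ in $P_1$-probability. By Lemma \ref{L4}(i),
\begin{equation}\label{couple}
T_n-\check\mu_n(\alpha_1)=o_P(\sqrt{v_1})\qquad\text{under }P_1 .
\end{equation}

\medskip\noindent\textbf{Step 2: a shift that is cheap under $P_0$.} Let $A=A_{\alpha_1}$ and $\beta=\beta_{\alpha_1}$ be as in \eqref{beta}. For $K>0$ put $J=\int_{|\omega|\le K/n}|A|^2s_{\theta_0}$. Since $A(x/n)\to\E e^{ix\beta}$, Fatou's lemma gives
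\[
\liminf_nJ/v_0\ge j(K):=c\int_{-K}^K|\E e^{ix\beta}|^2|x|^{-\alpha_0}\,dx .
\]
With $\nu=(1-\alpha_1)/2$, Poisson's integral for the Bessel function $J_\nu$ gives, for $x>0$,
\[
|\E e^{ix\beta}|=\Gamma(\nu+1)(4/x)^\nu|J_\nu(x/2)|=Cx^{\alpha_1/2-1}\bigl\{|\cos(x/2-\nu\pi/2-\pi/4)|+O(1/x)\bigr\}.
\]
Because $d>1$, it follows that $j(K)\to\infty$ as $K\to\infty$.

For $M>0$ define the real vector
\[
h_k=\frac{M\sqrt{v_1}}J\int_{|\omega|\le K/n}e^{-i(k-1)\omega}A(\omega)s_{\theta_0}(\omega)\,d\omega,\qquad1\le k\le n .
\]
Then $w_n(q_{\alpha_1})^\top h=M\sqrt{v_1}$. Use $h^\top\Sigma^{-1}h=\sup_y(y^\top h)^2/y^\top\Sigma y$ and the Cauchy--Schwarz inequality. We get
\[
h^\top\Sigma_0^{-1}h\le\frac{M^2v_1}J,\qquad
h^\top\Sigma_1^{-1}h\le\frac{M^2v_1}J\sup_{|\omega|\le K/n}\frac{s_{\theta_0}}{s_{\theta_1}}\le C_{M,K}.
\]
So $Q=\mathcal N(h,\Sigma_1)$ is contiguous to $P_1$. By \eqref{couple}, $T_n/\sqrt{v_1}\Rightarrow\mathcal N(M,1)$ under $Q$. With $t_n=\frac M2\sqrt{v_1/v_0}$, we thus have $Q(T_n\ge t_n\sqrt{v_0})\ge1/2$ for large $n$.

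By \eqref{trace} and \eqref{B1}, and again because $d>1$,
\[
\tr(\Sigma_0^{-1}\Sigma_1)\le Cn\int(|\omega|+1/n)^{\alpha_0}|\omega|^{-\alpha_1}\,d\omega\le Cn^d .
\]
Now \eqref{KL} and \eqref{logdet} give $\KL(Q\|P_0)\le Cv_1/v_0+M^2v_1/(2J)$, with $C$ independent of $M$ and $K$. By \eqref{entropy},
\[
\limsup_n\ t_n^{-2}\log\frac1{P_0(T_n\ge t_n\sqrt{v_0})}\le\frac C{M^2}+\frac4{j(K)} .
\]

\medskip\noindent\textbf{Step 3: the loss.} The last bound is arbitrarily small when $M$ and $K$ are large. A diagonal argument therefore gives sequences $t_n\to\infty$ and $\eta_n\to0$ such that $\eta_nt_n^2\to\infty$ and, for large $n$,
\[
P_0(|T_n|\ge t_n\sqrt{v_0})\ge e^{-\eta_nt_n^2}.
\]
Define $L(z)=\exp(\max\{2\eta_nt_n^2:\ t_n\le|z_{p+1}|\})$, with $\max\emptyset=0$. This is a nondecreasing function of $|z_{p+1}|$, and $\log L(z)=o(|z|^2)$. So $L\in\mathcal L$. Its risk at $\vartheta_0$ is at least $e^{\eta_nt_n^2}$, which tends to infinity.

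If $\alpha_+-\alpha_->1$, points as in (b) exist by continuity of $\alpha$. So (a) and (b) give the stated equivalence. \qed

\section{Some Useful Lemmas}

Let $\mathcal P_n$ be the space of polynomials in $e^{i\omega}$ of degree less than $n$, viewed as functions of $\omega$. We identify a vector $y$ with $P(\omega)=\sum_ky_ke^{i(k-1)\omega}$, so that $y^*\Sigma_n(f)y=\int|P|^2f$. The \emph{BLUE polynomial} of $f$ corresponds to $w_n(f)$. It minimizes $\int|P|^2f$ subject to $P(0)=1$, and the minimum is $v_n(f)$. Put
\[
\K_n^f(\omega)=\sup_{P\in\mathcal P_n}\frac{|P(\omega)|^2}{\int|P|^2f},\qquad\text{so that}\quad v_n(f)=1/\K_n^f(0).
\]
For frequencies, $|x|$ denotes the distance to $2\pi\mathbb Z$, and $\langle x\rangle=|x|+1/n$.

A family of even functions is \emph{admissible} if each member $f$ has an exponent $a$, lying in a fixed compact subset of $(-\infty,1)$, such that
\[
c_\iota^{-1}|\omega|^{-a+\iota}\le f(\omega)\le c_\iota|\omega|^{-a-\iota}\qquad\text{for all }\iota>0,
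\]
with $c_\iota$ common to the family. It is \emph{exact} if $\iota=0$ is allowed. All constants below are uniform over the family.

We recall some facts from Szeg\H{o}'s theory (Simon, 2005, Chapters 1 and 2). Let $\varphi_j$ be the orthonormal polynomials of $f\,d\omega$, with real coefficients and leading coefficients $\kappa_j>0$. Let $\varphi_j^*(z)=z^j\varphi_j(1/z)$. Then
\begin{equation}\label{trace}
\K_n^f=\sum_{j<n}|\varphi_j|^2,\qquad\tr\{\Sigma_n(f)^{-1}\Sigma_n(g)\}=\int\K_n^fg .
\end{equation}
The number $\kappa_j^{-2}$ is the minimum of $\int|P|^2f$ over $P\in\mathcal P_{j+1}$ with constant coefficient one. It decreases to $\kappa_\infty^{-2}=2\pi\exp(\frac1{2\pi}\int\log f)$. Also $\det\Sigma_n(f)=\prod_{j<n}\kappa_j^{-2}$. In an admissible family, therefore,
\begin{equation}\label{logdet}
|\log\det\Sigma_n(f)|\le Cn,\qquad n^{-1}\log\det\Sigma_n(f)\to\log\kappa_\infty^{-2},\qquad(\Sigma_n(f)^{-1})_{11}=\kappa_{n-1}^2\le C,
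\end{equation}
where the limit is for fixed $f$.

Let $D$ be the outer function with $|D|^2=2\pi f$ on the circle and positive mean value. That mean value is $1/\kappa_\infty$. Expanding the square gives $\frac1{2\pi}\int|\varphi_j^*D-1|^2=2\delta_j$, where $\delta_j=1-\kappa_j/\kappa_\infty$. Hence
\begin{equation}\label{szego}
\int\bigl(|\varphi_j|\sqrt f-(2\pi)^{-1/2}\bigr)^2\le2\delta_j .
\end{equation}

Finally, fix $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and put $V_n(x)=\frac1{2\pi}\sum_k\chi(k/n)e^{ikx}$. Then $V_n*P=P$ for $P\in\mathcal P_n$. By Poisson summation, $|V_n(x)|\le C_mn(1+n|x|)^{-m}$ for every $m$.

\medskip
The first lemma consists of classical polynomial inequalities; compare Mastroianni and Totik (2000).

\begin{lemma}\label{L1}
Let $f$ have exponent $a$ in an admissible family. Let $P\in\mathcal P_n$, and let $b$ range over a compact subset of $(-\infty,1)$. Then
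\begin{align}
&cn^{1-\epsilon}\langle\omega\rangle^a\le\K_n^f(\omega)\le Cn^{1+\epsilon}\langle\omega\rangle^a,\qquad cn^{a-1-\epsilon}\le v_n(f)\le Cn^{a-1+\epsilon},\label{B1}\\
&|P(0)|^2\le Cn^{1-a+\epsilon}\int|P(x)|^2f(x)(1+n|x|)^{-2}\,dx,\label{B2}\\
&\int|P|^2|\omega|^{-b}\le Cn^{(b-a)_++\epsilon}\int|P|^2f .\label{B3}
\end{align}
For exact families these hold with $\epsilon=0$. Moreover, $\K_n^ff\le Cn|\omega|^{-\lambda}$ for some $\lambda\in(0,1)$ common to the family.
\end{lemma}

\begin{proof}
First let $f=|\omega|^{-a}$, and put $F(x)=|P(x)|\langle x\rangle^{-a/2}$. From $P=V_n*P$ and $\langle\omega\rangle/\langle x\rangle\le1+n|\omega-x|$ we get, for any $\delta>0$,
\[
F(\omega)\le C\int F(x)\,n(1+n|\omega-x|)^{-2}\,dx\le C\delta\sup F+C\sqrt n\Bigl(\int_{|x|>\delta/n}F^2\Bigr)^{1/2}.
\]
Choose $\delta$ with $C\delta\le1/2$. Since $\langle x\rangle\asymp|x|$ for $|x|>\delta/n$, this gives $\K_n^f(\omega)\le Cn\langle\omega\rangle^a$.

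For the reverse bound take $P(x)=(k^{-1}\sum_{j<k}e^{ij(x-\omega)})^m$, with $m$ large and $k=\lceil n/m\rceil$. Then $P\in\mathcal P_n$, $P(\omega)=1$ and $|P(x)|\le C(1+n|x-\omega|)^{-m}$. Splitting the integral at $|x|=1/n$ gives $\int|P|^2|x|^{-a}\le Cn^{-1}\langle\omega\rangle^{-a}$.

For general $f$, monotonicity in $f$ now gives
\[
cn\langle\omega\rangle^{a+\iota}\le\K_n^f(\omega)\le Cn\langle\omega\rangle^{a-\iota}.
\]
This yields \eqref{B1}. It also yields the last assertion, with $\lambda=\max(2\iota,\sup a+\iota)$ and $\iota$ small.

For \eqref{B2}, apply \eqref{B1} at zero to $P(x)\,n^{-1}\sum_{j<n}e^{ijx}\in\mathcal P_{2n}$. For \eqref{B3}, use $|\omega|^{-b}\le Cn^{(b-a)_++\epsilon}f$ on $|\omega|>1/n$, and use \eqref{B1} on $|\omega|\le1/n$.
\end{proof}

The next proof adapts the finite-rank argument of Simon (2009). For real even $g$, put
\[
T_n^f(g)=\Sigma_n(f)^{-1/2}\Sigma_n(gf)\Sigma_n(f)^{-1/2}.
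\]

\begin{lemma}\label{L2}
In an admissible family, with $\lambda$ as in Lemma \ref{L1},
\begin{equation}\label{B4}
\|T_n^f(g)\|_F^2\le\int g^2\K_n^ff\le Cn\int g^2|\omega|^{-\lambda}.
\end{equation}
Suppose that $f_n\to f$ almost everywhere within the family. Suppose also that $g_n\to g$ almost everywhere, with $|g_n|\le C|\omega|^{-\eta}$ and $2\eta+\lambda<1$. Then $n^{-1}\|T_n^{f_n}(g_n)\|_F^2\to\frac1{2\pi}\int g^2$. The same holds along subsequences.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(f)$ onto $\mathcal P_n$. Then $T_n^f(g)$ represents $\Pi g\Pi$ in an orthonormal basis, so
\[
\|T_n^f(g)\|_F^2=\int g^2\K_n^ff-\|(I-\Pi)g\Pi\|_F^2 .
\]
This proves \eqref{B4}. By \eqref{B4} and dominated convergence, it suffices to prove the limit when $g_n=g$ is a fixed even trigonometric polynomial, of degree $k$ say. Then $(I-\Pi)g\Pi$ has rank at most $2k$ and norm at most $\sup|g|$, so the last term is bounded.

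For fixed $j$, dominated convergence gives $\delta_j(f_n)\to\delta_j(f)$. Since $\delta_j$ decreases in $j$ and $\delta_j(f)\to0$, \eqref{szego} shows that $n^{-1}\K_n^{f_n}f_n\to1/(2\pi)$ in $L^1$. The limit follows.
\end{proof}

The third lemma controls the BLUE under a misspecified spectrum. Its first step bounds the finite prediction error; for power singularities, the order $1/n$ of that error goes back to Ibragimov and Solev (1968).

\begin{lemma}\label{L3}
Consider an admissible family whose members are continuously differentiable on $(0,\pi]$, with $|(\log f)'|\le c_\iota|\omega|^{-1-\iota}$ for all $\iota>0$. Let $P$ be the BLUE polynomial of a member $f$ with exponent $a$. For $b$ in a compact subset of $(-\infty,1)$,
\[
\int|P|^2|\omega|^{-b}\le Cn^{b-1+\epsilon}\sum_{0\le k\le\log_2(\pi n)}2^{k(a-b-1)},\qquad|e_1^\top w_n(f)|\ge cn^{a/2-1-\epsilon}.
\]
If all the hypotheses hold with $\iota=0$, these hold with $\epsilon=0$.
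\end{lemma}

\begin{proof}
\textbf{Step 1: $\delta_{n-1}\le Cn^{\epsilon-1}$.} Let $f_1(\omega)=f(\max(|\omega|,1/n))$, let $D_1$ be its outer function, and put $h=1/D_1$. Conjugation preserves the $L^2$ norm of the derivative, so
\[
\int|(\log D_1)'|^2=\tfrac12\int|(\log f_1)'|^2\le Cn^{1+\epsilon}.
\]
Thus $h$ is absolutely continuous, with $|h'|=|h|\,|(\log D_1)'|$. Also $|h(y)/h(x)|\le Cn^\epsilon(1+n|x-y|)^{|a|/2}$.

Put $V=V_{\lfloor n/2\rfloor}$ and $H=V*h$. Then $H\in\mathcal P_n$, its constant coefficient is $\kappa_\infty(f_1)$, and $|H|\le Cn^\epsilon|h|$. Since $\int V=1$,
\[
|HD_1-1|(x)\le Cn^\epsilon\int|V(y)|\,|y|\,(1+n|y|)^{|a|/2}\int_0^1|(\log D_1)'(x-ty)|\,dt\,dy .
\]
Minkowski's inequality gives $\int|HD_1-1|^2\le Cn^{\epsilon-1}$. As $HD_1$ has mean value one, $\int|H|^2f_1\le1+Cn^{\epsilon-1}$.

The functions $f$ and $f_1$ differ only on $|\omega|\le1/n$, and
\[
\int_{|\omega|\le1/n}|H|^2f\le Cn^\epsilon\int_{|\omega|\le1/n}\frac f{f_1}\le Cn^{\epsilon-1},\qquad\int\Bigl|\log\frac{f_1}f\Bigr|\le Cn^{\epsilon-1}.
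\]
The extremal property of $\kappa_{n-1}$ now gives
\[
\kappa_{n-1}(f)^{-2}\le\kappa_\infty(f_1)^{-2}\int|H|^2f\le\kappa_\infty(f)^{-2}(1+Cn^{\epsilon-1}),
\]
as required.

Write $\varphi=\varphi_{n-1}$. By \eqref{szego} and a dyadic decomposition,
\begin{equation}\label{mass}
\int_{|\omega|\le r}|\varphi|^2f\le Cn^\epsilon r\quad(r\ge1/n),\qquad\int|\varphi|^2f\,(1+n|\omega|)^{-2}\le Cn^{\epsilon-1}.
\end{equation}

\textbf{Step 2: the Christoffel--Darboux formula.} Let $z=e^{i\omega}$, and let $\varphi(1)$ be the value at $z=1$. The formula (Simon, 2005, Theorem 2.2.7) reads
\[
P=v_n(f)\sum_{j<n}\varphi_j(1)\varphi_j(z)=\varrho\,\frac{\varphi^*(z)-z\varphi(z)}{1-z},\qquad\varrho:=v_n(f)\varphi(1).
\]
Hence $|P|\le C|\varrho|\,|\varphi|/|\omega|$ and $e_1^\top w_n(f)=\varrho\kappa_{n-1}$.

By \eqref{B2} and \eqref{mass}, $\varphi(1)^2\le Cn^{-a+\epsilon}$. So $\varrho^2\le Cn^{a-2+\epsilon}$. Next apply \eqref{B2} to $P$ with the weight $\omega^2f$, whose exponent is $a-2$. This gives
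\[
1\le Cn^{3-a+\epsilon}\varrho^2\int|\varphi|^2f\,(1+n|\omega|)^{-2}\le Cn^{2-a+\epsilon}\varrho^2 .
\]
Since $\kappa_{n-1}\ge\kappa_0\ge c$, the second assertion follows.

For the first assertion, \eqref{B1} gives $|P|^2\le Cn^\epsilon$ on $|\omega|\le1/n$. This region contributes at most $Cn^{b-1+\epsilon}$. By \eqref{mass}, the region $2^k/n<|\omega|\le2^{k+1}/n$ contributes at most
\[
Cn^\epsilon\varrho^2(2^k/n)^{a-b-2}\int_{|\omega|\le2^{k+1}/n}|\varphi|^2f\le Cn^{b-1+\epsilon}2^{k(a-b-1)} .
\]
Summing over $k$ completes the proof. Every factor $n^\epsilon$ above comes from $\iota>0$, so none appears when $\iota=0$.
\end{proof}

Adenstedt (1974) proved that the weights $w_n(q_a)$, $a<1$, are beta-binomial probabilities. Equivalently, the BLUE polynomial of $q_a$ is
\begin{equation}\label{beta}
A_a(\omega)=\E(1-\beta_a+\beta_ae^{i\omega})^{n-1},\qquad\beta_a\sim\mathrm{Beta}(1-a/2,\,1-a/2).
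\end{equation}
Part (i) of the last lemma is also essentially his.

\begin{lemma}\label{L4}
Let $a_0\in[\alpha_-,\alpha_+]$ and $f=gq_{a_0}$. Suppose that $g$ is even, bounded away from zero and infinity, and continuous at zero. Then:
\begin{enumerate}
\item[(i)] $\int|A_{a_0}|^2f\sim v_n(f)$;
\item[(ii)] for some $\eta>0$, $\int|A_a-A_{a'}|^2f\le C|a-a'|^\eta v_n(f)$ for all $a,a'\in[\alpha_-,\alpha_+]$ within $1/2$ of $a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $\{q_a\}$ satisfies the hypotheses of Lemma \ref{L3} with $\iota=0$, and $v_n(f)\asymp n^{a_0-1}$ by \eqref{B1}. Take $b=a_0-1/4$ in Lemma \ref{L3}. For $|a-a_0|\le1/2$ the sum there is bounded. Hence, for $K\ge1$,
\begin{equation}\label{Atail}
\int_{|\omega|>K/n}|A_a|^2|\omega|^{-a_0}\le CK^{-1/4}n^{a_0-1}.
\end{equation}

Write $q=q_{a_0}$ and $A=A_{a_0}$. Taking $K=\sqrt n$ shows that $\int|A|^2qg^{\pm1}\sim g(0)^{\pm1}v_n(q)$. Every $P\in\mathcal P_n$ with $P(0)=1$ satisfies $\int P\bar Aq=v_n(q)$. By the Cauchy--Schwarz inequality,
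\[
\int|A|^2f\ge v_n(f)\ge v_n(q)^2\Big/\int|A|^2q/g .
\]
Both outer terms are asymptotic to $g(0)v_n(q)$. This proves (i).

The law of $\beta_a$ is Lipschitz in $a$ in total variation, so \eqref{beta} gives $|A_a-A_{a'}|\le C|a-a'|$. Combining this with \eqref{Atail},
\[
\int|A_a-A_{a'}|^2f\le Cn^{a_0-1}\bigl(|a-a'|^2K^{1-a_0}+K^{-1/4}\bigr).
\]
The choice $K=|a-a'|^{-1/(1-a_0)}$ proves (ii).
\end{proof}

\end{document}
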